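\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Per}{{\mathcal P}}
\newcommand{\op}{\operatorname}
\newcommand{\vol}{\op{vol}}
\newcommand{\Area}{\op{Area}}
\renewcommand{\epsilon}{\varepsilon}

\title{The interval of intersection frequencies of Reeb orbits with a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a compact oriented surface in a closed connected contact three-manifold, with boundary on Reeb orbits. The frequency of a Reeb orbit is its intersection number with $\Sigma$ divided by its period. We prove that the closure of the set of frequencies is an interval, and that it contains the ratio of the area of $\Sigma$ to the contact volume. The contact form is arbitrary, and $\Sigma$ need not be symplectic or embedded. This strengthens a theorem of Hutchings and answers three of his questions. When the first Betti number is at most one, the interval is exactly the set of frequencies of all invariant probability measures. As an application, we obtain the corresponding statement for mean actions of area-preserving maps of surfaces of any genus.
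\end{abstract}

\tableofcontents

\section{Introduction}

For a $C^\infty$-generic contact form on a closed three-manifold, Irie \cite{irie} showed that the contact volume is a limit of weighted sums of periodic orbits of the Reeb vector field (``Reeb orbits''). This can fail for special contact forms, but some of its consequences survive. Hutchings \cite{H} proved that if a symplectic surface is bounded by Reeb orbits, near which the flow is a rigid rotation, then Reeb orbits cross the surface at least as often, up to an arbitrarily small error, as an average trajectory does.

For area-preserving maps of the disk, where the analogous quantity is the mean action, much more is known. There the inequality goes back to \cite{calabi}, and Bramham and Pirnapasov proved it in both directions with no boundary hypothesis; see \cite[\S1.1]{li}. After partial results in \cite{acgps,qwy}, Li \cite{li} recently showed that the closure of the set of mean actions is an interval. In this paper we establish a two-sided inequality and an interval theorem for all three-dimensional Reeb flows.

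\subsection{Statement of the main result}

Throughout, $Y$ is a closed connected three-manifold with a contact form $\lambda$ and Reeb vector field $R$. We write $\Per$ for the set of simple Reeb orbits and $\A(\gamma)$ for the period of $\gamma$. The measure $\lambda\wedge d\lambda$ is denoted by $\mu_\lambda$, and its mass by $\vol(Y,\lambda)$. Homology and cohomology have real coefficients. A {\bf Reeb link\/} is a finite, possibly empty, union of simple Reeb orbits.

\begin{definition}
A {\bf spanning surface\/} is a smooth map $u:\Sigma\to Y$, where $\Sigma$ is a compact oriented surface and $u(\partial\Sigma)$ lies in a Reeb link $L$. Its {\bf area\/} is $\Area(\Sigma,d\lambda)=\int_\Sigma u^*d\lambda\in\R$.

Let $y_\Sigma\in H^1(Y\setminus L)$ be dual to the class of $u$ in $H_2(Y,L)$. If $\gamma\in\Per$ is not in $L$, let $\gamma\cdot\Sigma=y_\Sigma(\gamma)$ be the algebraic intersection number. If $\gamma\subset L$, choose a trivialization $\tau$ of $\op{Ker}(\lambda)$ over $\gamma$. Let $\ell_\gamma$ be the resulting longitude, $m_\gamma$ the positive meridian, and $\op{rot}_\tau(\gamma)$ the rotation number of the linearized flow. Define
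\[
\gamma\cdot\Sigma=y_\Sigma(\ell_\gamma)+\op{rot}_\tau(\gamma)\,y_\Sigma(m_\gamma).
\]
The {\bf frequency\/} of $\gamma$ is $\gamma\cdot\Sigma/\A(\gamma)$. Let $I(\Sigma)\subset\R$ be the closure of the set of frequencies of all $\gamma\in\Per$.
\end{definition}

The number $\gamma\cdot\Sigma$ is independent of $\tau$. It agrees with \cite[Def.\ 1.8]{H} for the ``admissible symplectic surfaces'' of that paper, which are immersed and have embedded interior positively transverse to $R$.

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be any spanning surface in $(Y,\lambda)$.
\begin{description}
\item{(a)} We have
\[
\boxed{\inf_{\gamma\in\Per}\frac{\gamma\cdot\Sigma}{\A(\gamma)}\;\le\;\frac{\Area(\Sigma,d\lambda)}{\vol(Y,\lambda)}\;\le\;\sup_{\gamma\in\Per}\frac{\gamma\cdot\Sigma}{\A(\gamma)}.}
\]
\item{(b)} The set $I(\Sigma)$ is a compact interval. Unless it is a single point, it is unchanged if finitely many Reeb orbits are discarded from its definition.
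\end{description}
\end{theorem}

The main theorem of \cite{H} is the right hand inequality in (a), for admissible symplectic surfaces satisfying the rigid rotation (``niceness'') hypothesis. Both inequalities were obtained in \cite{bhs} under the assumption that Reeb orbits equidistribute.

\begin{corollary}
\label{cor:main}
\begin{description}
\item{(a)} Suppose there is a Reeb orbit not contained in $L$. Then for each $\epsilon>0$ there is such an orbit with
\[
\left|\frac{\gamma\cdot\Sigma}{\A(\gamma)}-\frac{\Area(\Sigma,d\lambda)}{\vol(Y,\lambda)}\right|<\epsilon.
\]
\item{(b)} If $\Sigma$ is an admissible symplectic surface, then $I(\Sigma)$ is also the closure of the set of frequencies of those Reeb orbits which meet $u(\Sigma)$.
\end{description}
\end{corollary}

\begin{proof}
Part (a) is immediate, both when $I(\Sigma)$ is a point and when it is not. In (b) the area is positive, so $I(\Sigma)\neq\{0\}$. Hence the nonzero frequencies are dense in $I(\Sigma)$, and an orbit with nonzero frequency meets $u(\Sigma)$.
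\end{proof}

These statements give affirmative answers to Questions 1.18 (removing niceness), 1.19 (the reverse inequality) and 1.20 (the interval) of \cite{H}. The hypothesis in Corollary~\ref{cor:main}(a) is plainly necessary, and it replaces the inequality on the boundary orbits assumed in \cite[Cor.\ 1.11]{H}.

\begin{example}
Let $c$ be a simple closed geodesic on a closed connected oriented Riemannian surface $S$. The unit vectors based on $c$ form two annuli, of total area $4\op{length}(c)$, in a contact manifold of volume $2\pi\op{area}(S)$. So there are closed geodesics $c'\neq c$ whose number of crossings with $c$ per unit length is arbitrarily close to $2\op{length}(c)/(\pi\op{area}(S))$.
\end{example}

We next identify the interval. A finite measure $\mu$ invariant under the Reeb flow has an asymptotic cycle $[\mu]\in H_1(Y)$ and an intersection number $\mu\cdot\Sigma$; see \S\ref{sec:blowup}. Let $W\subset H_1(Y)$ be the span of the classes of all Reeb orbits. Call $\mu$ {\bf rational\/} if $[\mu]$ is the sum of an element of $W$ and a real multiple of an integral class.

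\begin{theorem}
\label{thm:measures}
If $\mu$ is a rational invariant probability measure, then $\mu\cdot\Sigma\in I(\Sigma)$. In particular, if $W$ has codimension at most one, for example if $b_1(Y)\le1$, then
\[
I(\Sigma)=\{\mu\cdot\Sigma\mid \mu\mbox{ is an invariant probability measure}\}.
\]
\end{theorem}

In the latter case Reeb orbits approximate the asymptotic frequency of every trajectory, which is the most one could ask of each individual contact form. We do not know if rationality is needed; see Question~\ref{q:rational}.

The proof of Theorem~\ref{thm:main}(b) rests on the fact that the period of a Reeb orbit is, up to a uniformly small relative error, an intersection number.

\begin{theorem}
\label{thm:topological}
For each $\epsilon>0$ there are a Reeb link $P$ and a class $a\in H^1(Y\setminus P)$ such that $|a(\gamma)-\A(\gamma)|\le\epsilon\A(\gamma)$ for all $\gamma\in\Per$. Here $a(\gamma)$ is defined for $\gamma\subset P$ by the formula used for $\gamma\cdot\Sigma$.
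\end{theorem}

\begin{remark}
\label{rem:birkhoff}
Theorems~\ref{thm:main}(b), \ref{thm:measures} and \ref{thm:topological} use the theorem of the recent preprint \cite{birk} that every Reeb flow on a closed three-manifold has a {\bf Birkhoff section\/}. We need it only in the following weak form: there is an immersed compact surface with boundary on Reeb orbits, whose interior is embedded and transverse to $R$, and which every trajectory meets in forward and backward time. No bound on the return time is required. Such sections were known earlier for generic contact forms \cite{cdhr}. Theorem~\ref{thm:main}(a) and the application in \S\ref{sec:application} do not depend on \cite{birk}.
\end{remark}

\subsection{Idea of the proof}

As in \cite{H}, we deform $\lambda$ so that periods change by intersection numbers, and compare the resulting change in spectral invariants with the Weyl law. Our deformation adds a multiple of a closed one-form representing $y_\Sigma$; such deformations also appear in \cite{two}. To deal with the boundary orbits, we blow them up and attach solid tori on which the flow is almost linear. The resulting vector field is only Lipschitz. We smooth the contact form and show that the Weyl law is uniform in the smoothing parameter. For a fixed spectral invariant only orbits of bounded period matter, and these survive when the smoothing is removed. This proves Theorem~\ref{thm:main}(a).

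Theorem~\ref{thm:topological} follows from (a) by the Hahn--Banach theorem, using the symmetry of linking numbers and a version of Ghys's continuity of the linking form \cite{ghys}. Once periods have been replaced by a cohomology class, Theorem~\ref{thm:main}(b) is a topological statement about the return map of a Birkhoff section. We prove it by Nielsen--Thurston theory and the Poincar\'e--Birkhoff theorem in annular covers, a combination used in \cite{lecalvez}.

For Theorem~\ref{thm:measures}, we diffuse $\mu$ in the manner of Sullivan \cite{sullivan} to obtain the area form of a nearby surface map, and use periodic Floer homology (PFH). Attaching disks in order to make a class rational is an idea from \cite{prasad}.

\subsection{Questions for further research}

\begin{question}
\label{q:rational}
Does Theorem~\ref{thm:measures} hold for all invariant measures? This would follow if $W$ always contained every asymptotic cycle. Compare \cite{glp} for surface maps isotopic to the identity.
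\end{question}

\begin{question}
If $I(\Sigma)$ is not a point, is $\Area(\Sigma,d\lambda)/\vol(Y,\lambda)$ in its interior?
\end{question}

\begin{question}
How does the least period of an orbit in Corollary~\ref{cor:main}(a) depend on $\epsilon$? Our arguments give no bound. For the disk, see \cite{li}.
\end{question}

\paragraph{The rest of the paper.} The application to surface maps is in \S\ref{sec:application}. In \S\ref{sec:spectral} we collect what we need about spectral invariants, and \S\ref{sec:proof} contains the proofs of the three theorems above.

\section{Application to mean action and the Calabi invariant}
\label{sec:application}

We work in the setting of \cite[\S2]{H}. Let $(\Sigma,\omega)$ be a compact connected surface of area one with nonempty boundary. Let $\phi$ be a symplectomorphism which preserves each boundary component and is a rigid rotation near it, in coordinates $(r,\theta)\in(1-\epsilon,1]\times\R/2\pi\Z$. Let $\beta$ be a primitive of $\omega$ which equals $r^2d\theta/2\pi$ near one boundary component $B$, and $(r^2-1)d\theta/2\pi$ near the others. Suppose that $\phi^*\beta-\beta=df$. The {\bf mean action\/} of a periodic orbit is the average of $f$ over it, and the {\bf Calabi invariant\/} is $\op{Cal}=\int_\Sigma f\omega$. The function $f$ is locally constant on $\partial\Sigma$.

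\begin{theorem}
\label{thm:calabi}
If $\phi$ has a periodic orbit, then the closure of the set of mean actions is an interval containing $\op{Cal}$ and $f(\partial\Sigma)$. If in addition $\Sigma$ has genus zero, this interval is the set of integrals of $f$ against invariant probability measures. If $\phi$ has no periodic orbit, then $f=\op{Cal}$ on $\partial\Sigma$.
\end{theorem}

This removes the hypothesis $\op{Cal}<\min_{\partial\Sigma}f$ from \cite[Thm.\ 2.7]{H}. For this class of maps, in every genus, it also answers the interval question of \cite[Question 1.1]{acgps}.

\begin{proof}
Adding a constant to $f$ shifts all the quantities equally. So we may assume that $f>0$ and that $f|_B$ is a real lift of the rotation number on $B$. Collapse the other boundary components to fixed points. By \cite[Prop.\ 2.1]{calabi}, as applied in the proof of \cite[Thm.\ 2.7]{H}, the resulting surface is a Birkhoff section of area one for a contact form of volume $\op{Cal}$. The return map is $\phi$, the return time is $f$, and the boundary orbit has frequency $1/f(B)$. The frequencies are therefore the reciprocals of the mean actions and of the values of $f$ on $\partial\Sigma$. Now apply Theorem~\ref{thm:main}, discarding the finitely many orbits which come from $\partial\Sigma$ if the interval is not a point. In genus zero the three-manifold is $S^3$, so Theorem~\ref{thm:measures} applies.
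\end{proof}

\section{Spectral invariants}
\label{sec:spectral}

\subsection{Elementary spectral invariants}

Hutchings \cite{altspec} associates to a contact form $\lambda$ on a closed connected three-manifold a sequence of positive numbers $c_k(\lambda)$, $k\ge1$, invariant under diffeomorphisms. They satisfy $c_k(r\lambda)=rc_k(\lambda)$ for $r>0$, and $c_k(e^f\lambda)\ge c_k(\lambda)$ for $f\ge0$. Each is a sum of periods of Reeb orbits, and there is a Weyl law
\begin{equation}
\label{eqn:weyl}
\lim_{k\to\infty}\frac{c_k(\lambda)^2}{k}=2\int\lambda\wedge d\lambda.
\end{equation}
See \cite[Thms.\ 1.14 and 1.19]{altspec}.

\begin{lemma}
\label{lem:variation}
Let $\{\lambda_\tau\}_{\tau\in[0,\tau_0]}$ be a smooth family of contact forms with Reeb vector fields $R_\tau$.
\begin{description}
\item{(a)} $|\log c_k(\lambda_{\tau_0})-\log c_k(\lambda_0)|\le\int_0^{\tau_0}\max|\dot\lambda_\tau(R_\tau)|\,d\tau$.
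\item{(b)} Suppose that for all $\tau$ we have $c_k(\lambda_\tau)<C$, and $\int_\gamma\dot\lambda_\tau<\epsilon\int_\gamma\lambda_\tau$ for every Reeb orbit $\gamma$ of $\lambda_\tau$ of period at most $C$. Then $c_k(\lambda_{\tau_0})\le e^{\epsilon\tau_0}c_k(\lambda_0)$.
\end{description}
\end{lemma}

\begin{proof}
(a) Gray's theorem gives an isotopy $\psi_\tau$ with $\psi_\tau^*\lambda_\tau=e^{f_\tau}\lambda_0$, where $\dot f_\tau=\dot\lambda_\tau(R_\tau)\circ\psi_\tau$. Now use scaling and monotonicity.

(b) By compactness the hypotheses persist under small perturbations of the family. So by (a) and parametric transversality, we may assume that $\lambda_\tau$ is nondegenerate for almost every $\tau$. The function $c_k(\lambda_\tau)$ is Lipschitz by (a). Where it is differentiable and $\lambda_\tau$ is nondegenerate, \cite[Lem.\ 3.8]{H} gives a sum $\alpha$ of Reeb orbits with $c_k=\int_\alpha\lambda_\tau$ and $\dot c_k=\int_\alpha\dot\lambda_\tau$. Thus $\dot c_k\le\epsilon c_k$ almost everywhere.
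\end{proof}

\subsection{PFH spectral invariants}

This subsection is used only for Theorem~\ref{thm:measures}. Let $\pi:M\to\R/\Z$ be a bundle with closed connected oriented fibers of genus $g$. Let $\Omega$ be a closed two-form on $M$ which restricts to an area form of area $A$ on each fiber, and whose class is a real multiple of an integral class. For $H\in C^\infty(M)$, an {\bf $H$-orbit\/} is a closed integral curve $\gamma$ of the kernel of $\Omega+dH\wedge d\pi$. Its degree is $\deg\gamma=\int_\gamma d\pi>0$.

\begin{proposition}[\cite{eh,ucyclic}]
\label{prop:pfh}
There is an unbounded set of positive integers $d$, depending only on $M$, $\pi$ and $[\Omega]$, for each of which there are functions $s_j:C^\infty(M)\to\R$, $j\ge0$, with the following properties.
\begin{description}
\item{(Continuity)} $|s_j(H)-s_j(H')|\le d\max|H-H'|$.
\item{(Spectrality)} $s_j(H)=\int_C\Omega+\int_\alpha H\,d\pi$, where $\alpha$ is a sum of $H$-orbits of total degree $d$, and $C$ is an integral $2$-chain from a fixed reference cycle to $\alpha$.
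\item{(Periodicity)} For some $m\ge1$ we have $s_{j+m(d-g+1)}=s_j-mA$ for all $j$.
\item{(Ball packing)} Suppose that $H>0$, and that a finite disjoint union $\mathcal B$ of closed four-balls embeds symplectically into $\{(s,x)\in\R\times M\mid0<s<H(x)\}$ with the form $ds\wedge d\pi+\Omega$. Then
\[
s_j(H)\ge s_{j+k}(0)+c_k^{\op{ECH}}(\mathcal B).
\]
\end{description}
\end{proposition}

Here $s_j(H)$ is the spectral invariant of $U^j\sigma$ from \cite[\S4]{eh}, plus the integral of $H\,d\pi$ over the reference cycle. The class $\sigma$ is $U$-cyclic \cite[Def.\ 2.17]{eh}, and such classes exist in every monotone homology class of degree greater than $\max(2g-2,0)$ by \cite{ucyclic}. The ball packing inequality is proved in \cite[\S5]{eh}. For unions of balls the ECH capacities agree with their elementary alternatives \cite{altech}, and by \cite{qech},
\begin{equation}
\label{eqn:balls}
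\lim_{k\to\infty}c_k^{\op{ECH}}(\mathcal B)^2/k=4\vol(\mathcal B).
\end{equation}

\begin{lemma}
\label{lem:pfhvariation}
Let $\{H_\tau\}_{\tau\in[0,\tau_0]}$ be a smooth family with $H_0=0$. Suppose that $\int_\gamma\dot H_\tau\,d\pi<F\deg\gamma$ for all $\tau$ and all $H_\tau$-orbits of degree at most $d$. If $\mathcal B$ embeds below the graph of $H_{\tau_0}>0$ as above, then for all $k$,
\[
Fd\tau_0\ge c_k^{\op{ECH}}(\mathcal B)-\frac{kA}{d-g+1}.
\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:variation}(b), perturb the family so that for almost every $\tau$ the orbits of degree at most $d$ are nondegenerate. The periods of $\Omega$ are discrete. So near such a $\tau$, the Lipschitz function $s_j(H_\tau)$ selects among finitely many smooth functions, whose derivatives have the form $\int_\alpha\dot H_\tau\,d\pi<Fd$. Integrating and removing the perturbation gives $s_j(H_{\tau_0})-s_j(0)\le Fd\tau_0$ for every $j$.

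By Periodicity, the average of $s_j(0)-s_{j+k}(0)$ over $0\le j<m(d-g+1)$ is $kA/(d-g+1)$. Apply Ball packing for a value of $j$ at which this difference is at most its average.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Blowing up a Reeb link}
\label{sec:blowup}

For a Reeb link $L$, let $Y_L$ be the compact manifold obtained by replacing each $\gamma\subset L$ with the torus $T_\gamma$ of its normal directions. The vector field $R$ lifts to a smooth vector field on $Y_L$ tangent to the boundary. The form $\lambda$ pulls back to $Y_L$, and is closed on each $T_\gamma$. For a one-form $\kappa$ and a finite invariant measure $\mu$ on $Y_L$, write
\[
\kappa(\mu)=\int\kappa(R)\,d\mu.
\]
This vanishes for exact $\kappa$, and so it defines the asymptotic cycle of $\mu$.

The flow on $T_\gamma$ is the suspension of a circle diffeomorphism. Hence all invariant measures on $T_\gamma$ of mass $\A(\gamma)$ have the same asymptotic cycle, namely $\ell_\gamma+\op{rot}_\tau(\gamma)m_\gamma$. We choose one and denote it by $\gamma$. An orbit $\gamma\not\subset L$ is also regarded as a measure of mass $\A(\gamma)$. In both cases $y_\Sigma(\gamma)=\gamma\cdot\Sigma$; in particular the frequencies are bounded. Any invariant measure $\mu$ on $Y$ lifts to $Y_L$, and $\mu\cdot\Sigma:=y_\Sigma(\mu)$ does not depend on the lift. None of these numbers change if we enlarge $L$ and pull back the forms.

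For $y,y'\in H^1(Y_L)$, Stokes' theorem applied to $y\wedge\lambda$ and to $y\wedge y'$ gives
\begin{gather}
\label{eqn:stokes}
y(\mu_\lambda)=\int_{Y_L}y\wedge d\lambda=\sum_{\gamma\subset L}y(m_\gamma)\A(\gamma),\\
\label{eqn:reciprocity}
\sum_{\gamma\subset L}y(\gamma)\,y'(m_\gamma)=\sum_{\gamma\subset L}y(m_\gamma)\,y'(\gamma).
\end{gather}
Under $H^1(Y_L)\simeq H_2(Y,L)$, the boundary of $y$ is $\sum y(m_\gamma)\gamma$. Thus the vectors $(y(m_\gamma))_{\gamma\subset L}$ are exactly the linear relations among the classes $[\gamma]\in H_1(Y)$. It also follows that $y_\Sigma(\mu_\lambda)=\Area(\Sigma,d\lambda)$. So Theorem~\ref{thm:main}(a) is obtained by applying the following to $\pm y_\Sigma$.

\begin{proposition}
\label{prop:liouville}
Let $y\in H^1(Y_L)$ and $F\in\R$. If $y(\gamma)\le F\A(\gamma)$ for all $\gamma\in\Per$, then $y(\mu_\lambda)\le F\vol(Y,\lambda)$.
\end{proposition}

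\subsection{Smoothing a piecewise smooth flow}
\label{sec:smoothing}

In this subsection $Z$ is a closed connected oriented three-manifold, cut into pieces by a finite union $\mathcal T$ of disjoint tori. ``Piecewise smooth'' means smooth up to the boundary on each piece. Let $X$ be a continuous, piecewise smooth, nowhere zero vector field tangent to $\mathcal T$. Being Lipschitz, it has a flow, and this flow preserves $\mathcal T$. An invariant measure $w$ defines a closed current $\imath_Xw$, which we view as a two-form with measure coefficients. Fix an invariant measure $w_0$ whose density is piecewise smooth and positive off $\mathcal T$.

Call a piecewise smooth one-form $\kappa$ {\bf adapted\/} if its pullbacks to $\mathcal T$ from the two sides agree, and $d\kappa=h\,\imath_Xw_0$ for a bounded function $h$. Then $\kappa(X)$ is continuous, and the distributional derivative of $\kappa$ has no term on $\mathcal T$. If $\gamma$ is a closed orbit of $X$, write $\kappa(\gamma)=\int_\gamma\kappa$.

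Choose smooth vector fields $V_1,\ldots,V_n$ spanning each tangent space, and let $g_s$ be the time one flow of $\sum s_iV_i$. Let $\chi_\delta$ be a smooth probability density on $\R^n$ which is positive exactly where $|s|<\delta$. For a current $\Theta$, define
\[
\Theta^\delta=\int g_s^*\Theta\;\chi_\delta(s)\,ds.
\]
For small $\delta$ the map $s\mapsto g_s(x)$ is a submersion on $\{|s|\le\delta\}$, so $\Theta^\delta$ is smooth. This operation commutes with $d$ and preserves cohomology classes. It has two further properties.
\begin{description}
\item{(S1)} If $w$ is invariant with full support, then $(\imath_Xw)^\delta$ is nowhere zero. Its oriented kernel converges uniformly to the direction of $X$ as $\delta\to0$, at a rate independent of $w$.
\item{(S2)} If $\kappa$ is adapted, then $\kappa^\delta$ is bounded independently of $\delta$. If $X_\delta\to X$ uniformly, then $\kappa^\delta(X_\delta)\to\kappa(X)$ uniformly.
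\end{description}
Indeed, the vector at $x$ which is dual to $(\imath_Xw)^\delta$ is an integral of the vectors $(Dg_s)^{-1}X(g_sx)$ against a nonzero positive measure. These vectors are all close to $X(x)$, which gives (S1). For (S2), note that $\kappa^\delta_x(v)$ is an average of $\kappa_{g_sx}(Dg_sv)$. If $v$ is close to $X(x)$, then $Dg_sv$ is close to $X(g_sx)$.

We will also use the following. If $X_\delta\to X$ uniformly, then closed orbits $\gamma_\delta$ of $X_\delta$ with bounded period subconverge to a closed orbit $\gamma$ of $X$, possibly multiply covered. By (S2), $\kappa^\delta(\gamma_\delta)\to\kappa(\gamma)$.

\begin{lemma}
\label{lem:contact}
Let $\alpha$ and $\eta$ be adapted, with $\alpha(X)>0$ and $d\alpha=\imath_Xw_0$. If $\eta(\gamma)\le F\alpha(\gamma)$ for all closed orbits of $X$, then $\int_Z\eta\wedge d\alpha\le F\int_Z\alpha\wedge d\alpha$.
\end{lemma}

\begin{proof}
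Replacing $\eta$ by $\eta-F\alpha$, we may assume $F=0$. Put $\alpha_\tau=\alpha+\tau\eta$ and $v(\tau)=\int\alpha_\tau\wedge d\alpha_\tau$. Take $\tau_0>0$ so small that for $\tau\in[0,\tau_0]$ we have $\alpha_\tau(X)>0$, and $d\alpha_\tau$ is at least half of $d\alpha$. By (S1) and (S2), for small $\delta$ the forms $\alpha_\tau^\delta$ are contact. Their Reeb vector fields converge to $X/\alpha_\tau(X)$, uniformly in $\tau$. Their volumes converge to $v(\tau)$, since $\alpha_\tau^\delta$ and $d\alpha_\tau^\delta$ are bounded and converge in $L^1$.

For small $\delta$ and $\delta'$, the segment from $\alpha_\tau^\delta$ to $\alpha_\tau^{\delta'}$ likewise consists of contact forms with Reeb vector field close to $X/\alpha_\tau(X)$. By (S2), $\alpha_\tau^\delta-\alpha_\tau^{\delta'}$ is small on these vector fields. So Lemma~\ref{lem:variation}(a) shows that $c_k(\alpha_\tau^\delta)/c_k(\alpha_\tau^{\delta'})\to1$ as $\delta,\delta'\to0$, uniformly in $k$ and $\tau$. Hence $c_k(\tau)=\lim_{\delta\to0}c_k(\alpha_\tau^\delta)$ exists. By \eqref{eqn:weyl} and the uniformity in $k$,
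\[
\lim_{k\to\infty}c_k(\tau)^2/k=2v(\tau).
\]

Now fix $k$ and $\epsilon>0$. There is a constant $C$ with $c_k(\alpha_\tau^\delta)<C$ for all $\tau$ and all small $\delta$. Once $\delta$ is small enough, every Reeb orbit of $\alpha_\tau^\delta$ of period at most $C$ satisfies $\eta^\delta(\gamma)<\epsilon\alpha_\tau^\delta(\gamma)$. Otherwise a limit of such orbits would be a closed orbit of $X$ with $\eta(\gamma)>0$. Lemma~\ref{lem:variation}(b) gives $c_k(\tau_0)\le e^{\epsilon\tau_0}c_k(0)$. Letting $\epsilon\to0$ and then $k\to\infty$, we get $v(\tau_0)\le v(0)$. This holds for all small $\tau_0>0$, so $2\int\eta\wedge d\alpha=v'(0)\le0$.
\end{proof}

\subsection{Capping the boundary tori}
\label{sec:caps}

Let $y$ be a closed one-form on $Y_L$, and suppose that $\eta=y-F\lambda$ satisfies $\eta(\gamma)\le0$ for all $\gamma\in\Per$. Let $X$ be a positive function times $R$. Consider a boundary torus $T=T_\gamma$ with coordinates $(t,\theta_0)\in(\R/\Z)^2$ in which $dt(X)$ is a constant $c>0$. Let $\Phi_s$ be the flow of $X/c$ on $T$, and let $\rho$ be its rotation number. Working in the universal cover, put
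\[
\theta=\frac1n\int_0^n(\theta_0\circ\Phi_s-\rho s)\,ds.
\]
Then $(t,\theta)$ are again coordinates on $T$, homotopic to the old ones. Given $\epsilon>0$, for large $n$ we have
\[
X|_T=c(\partial_t+u\,\partial_\theta),\qquad|u-\rho|<\epsilon,
\]
because $u=(\theta_0\circ\Phi_n-\theta_0)/n$. After adding an exact form to $\eta$, we have $\eta|_T=\eta_1dt+\eta_2d\theta$, where the constants $\eta_i$ do not depend on $\epsilon$. The number $\eta_1+\rho\eta_2$ is a positive multiple of $\eta(\gamma)$, so it is at most zero.

For $a\in(0,1)$, attach $T\times[0,a]$ along $T\times\{0\}$, and call the last coordinate $p$. We choose the sign of $\theta_0$ so that $dp\wedge d\theta\wedge dt$ extends the orientation of $Y_L$. Fix $\chi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. On $T\times[0,a]$ define
\begin{gather*}
H=p\big(\rho+\chi(p/a)(u-\rho)\big),\qquad\varpi=p\,d\theta-H\,dt,\\
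X=c\,(\partial_t+H_p\partial_\theta-H_\theta\partial_p),\qquad w_0=c^{-1}dp\wedge d\theta\wedge dt.
\end{gather*}
This extends $X$ continuously, and $d\varpi=\imath_Xw_0$. The form $\varpi$ vanishes on $T\times\{0\}$. We have $H_p=\rho+O(\epsilon)$ and $\varpi(X)=c(pH_p-H)=O(a\epsilon)$, with constants independent of $a$ and $\epsilon$.

Extend $\eta$ by $\eta_1dt+\eta_2d\theta+k\varpi$, where $k$ is a constant with $ka=O(1)$, to be chosen later. Then
\begin{equation}
\label{eqn:cap}
\eta(X)=c(\eta_1+\rho\eta_2)+O(\epsilon)\le O(\epsilon)\quad\mbox{on }T\times[0,a].
\end{equation}

Near $p=a$ we have $X=c(\partial_t+\rho\partial_\theta)$ and $\varpi=p(d\theta-\rho\,dt)$. Collapse the circles of a linear foliation of $T\times\{a\}$ which is transverse to $X$, and use $\sqrt{a-p}$ as a radial coordinate. The result is a solid torus, the {\bf cap\/}, on which $X$ and $w_0$ are smooth and nowhere zero. A form $\kappa_1dt+\kappa_2d\theta+\kappa_3\varpi$ with constant coefficients is smooth on the cap if it vanishes on the collapsed circles. Capping all the boundary tori puts us in the situation of \S\ref{sec:smoothing}, with $\mathcal T=\partial Y_L$. Every closed orbit of $X$ either lies in a closed cap or is a Reeb orbit.

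\begin{proof}[Proof of Proposition~\ref{prop:liouville}, and hence of Theorem~\ref{thm:main}(a)]
Take $X=R$ and $w_0=\mu_\lambda$ on $Y_L$. On $T_\gamma$ choose $t$ so that $\lambda=\A(\gamma)dt$. Extend $\lambda$ to a form $\alpha$ by $\alpha=\A(\gamma)dt+\varpi$, so that $\alpha(X)=1+O(a\epsilon)$ and $d\alpha=\imath_Xw_0$.

On $T\times\{a\}$ we have $\alpha=(\A(\gamma)-\rho a)dt+a\,d\theta$. Choose $a<\epsilon$ so that the kernel of this form has rational slope, and collapse its leaves. Put $f=(\eta_1+\rho\eta_2)/\A(\gamma)$ and $k=f-\eta_2/a$. Then $\eta=f\alpha$ on $T\times\{a\}$, so both forms are smooth on the cap. They are adapted, since $d\eta=-F\,d\alpha$ on $Y_L$ and $d\eta=k\,d\alpha$ on the cap.

By hypothesis and \eqref{eqn:cap}, all closed orbits of $X$ satisfy $\eta(\gamma)\le O(\epsilon)\alpha(\gamma)$. So Lemma~\ref{lem:contact} gives $\int_Z\eta\wedge d\alpha\le O(\epsilon)$. The caps have mass $O(\epsilon)$, so the left side is $\eta(\mu_\lambda)+O(\epsilon)$. Thus $y(\mu_\lambda)-F\vol(Y,\lambda)=\eta(\mu_\lambda)\le0$.
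\end{proof}

\subsection{Periods are approximately topological}

Suppose that the components of the Reeb link $L$ span $W$. Then for each $\gamma\in\Per$ not in $L$ there is a class $y_\gamma\in H^1(Y_{L\cup\gamma})$ with $y_\gamma(m_\gamma)=1$. For a finite real combination $\sigma=\sum s_\beta\beta$ of simple Reeb orbits, write $\A(\sigma)=\sum s_\beta\A(\beta)$ and $\|\sigma\|=\sum|s_\beta|\A(\beta)$.

\begin{lemma}
\label{lem:duality}
If $y(\sigma)=0$ for all $y\in H^1(Y_L)$, then for any choice of the classes $y_\gamma$,
\[
|\A(\sigma)|\le\vol(Y,\lambda)\sup_{\gamma\not\subset L}\frac{|y_\gamma(\sigma)|}{\A(\gamma)}.
\]
Here an empty supremum is zero.
\end{lemma}

\begin{proof}
Let $P$ be the union of $L$ and the orbits in $\sigma$. Since $\sigma$ is nullhomologous in $Y$, there is $y_\sigma\in H^1(Y_P)$ with $y_\sigma(m_\beta)=s_\beta$ for all $\beta\subset P$. For $y\in H^1(Y_L)$, equation \eqref{eqn:reciprocity} on $Y_P$ gives
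\[
\sum_{\beta\subset L}y(m_\beta)\,y_\sigma(\beta)=y(\sigma)=0.
\]
So the numbers $y_\sigma(\beta)$ for $\beta\subset L$ satisfy every linear relation which holds among the classes $[\beta]\in H_1(Y)$. After subtracting a class in $H^1(Y)$ from $y_\sigma$, we may therefore assume that $y_\sigma(\beta)=0$ for all $\beta\subset L$.

For $\gamma\not\subset L$, equation \eqref{eqn:reciprocity} on $Y_{P\cup\gamma}$ now gives $y_\sigma(\gamma)=y_\gamma(\sigma)$. Also $y_\sigma(\mu_\lambda)=\A(\sigma)$ by \eqref{eqn:stokes}. Apply Proposition~\ref{prop:liouville} to $\pm y_\sigma$.
\end{proof}

Call a Reeb link $L$ {\bf full\/} if its components span $W$, and there is a fibration $\pi:Y_L\to\R/\Z$ with connected fibers and $d\pi(R)>0$. Any Reeb link containing a full one is full. We write $\deg\gamma=d\pi(\gamma)$; the ratio $\deg\gamma/\A(\gamma)$ is bounded above and below by positive constants.

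\begin{lemma}
\label{lem:full}
There exists a full Reeb link.
\end{lemma}

\begin{proof}
Take a Birkhoff section as in Remark~\ref{rem:birkhoff}, oriented by the flow, with boundary link $B$ and dual class $b\in H^1(Y_B)$. All crossings are positive and every trajectory in $Y\setminus B$ crosses. So by the ergodic theorem, $b(\mu)>0$ for each invariant probability measure on $Y\setminus B$. Following trajectories close to $B$ shows that $b(\gamma)\ge0$ for $\gamma\subset B$. Let $\gamma_1,\ldots,\gamma_r$ be the components of $B$ with $b(\gamma_i)=0$.

We claim that there are a Reeb link $L\supset B$ and a class $b'\in H^1(Y_L)$ with $b'(\gamma_i)>0$ for all $i$. As $L$ and $b'$ vary, the vectors $(b'(\gamma_i))$ form a linear subspace of $\R^r$. If it missed the open positive orthant, some nonzero $\sigma=\sum s_i\gamma_i$ with $s_i\ge0$ would be annihilated by all such classes. Lemma~\ref{lem:duality} would then give $\A(\sigma)=0$, which is absurd.

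Enlarge $L$ so that it spans $W$. On the compact set of invariant probability measures on $Y_L$ we have $b\ge0$, and $b'>0$ wherever $b=0$. Hence $b+\epsilon b'$ is positive on this set for small $\epsilon>0$. Averaging a representative along the flow for a long time gives a closed one-form which is positive on $R$. Perturb it to have rational periods, and rescale it to represent a primitive integral class. The result is $d\pi$ for a fibration as required.
\end{proof}

\begin{lemma}
\label{lem:compact}
If $L$ is full, then the classes $y_\gamma$ can be chosen so that the functions
\[
\Per\ni\beta\longmapsto\frac{y_\gamma(\beta)}{\A(\gamma)\A(\beta)},\qquad\gamma\not\subset L,
\]
form a totally bounded subset of $\ell^\infty(\Per)$.
\end{lemma}

\begin{proof}
Let $X=R/d\pi(R)$. Embed $Y_L$ in a closed surface bundle $M$, and extend $X$ smoothly with $d\pi(X)=1$. Let $\mathcal M$ be the compact space of $X$-invariant probability measures on $Y_L$. Each $\gamma\in\Per$ determines an element $\bar\gamma\in\mathcal M$ with $\int\kappa(X)\,d\bar\gamma=\kappa(\gamma)/\deg\gamma$. Each $\mu\in\mathcal M$ has the form $\int\mu_t\,dt$, where the measures $\mu_t$ on the fibers are carried to one another by the flow and depend continuously on $\mu$.

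{\em Step 1.\/} Let $E=M\times_{\R/\Z}M$, and let $\widehat E$ be its blowup along the diagonal, which has codimension two. The vector field $(X,X)$ lifts to a smooth vector field $\widehat X$ on $\widehat E$. Cutting off a global angular form gives a one-form $\vartheta$ on $\widehat E$ which has integral $1$ on each circle over the diagonal, and for which $d\vartheta$ is the pullback of a smooth two-form $\Theta$ on $E$.

For $\mu,\nu\in\mathcal M$, define
\[
\Lambda(\mu,\nu)=\int\vartheta(\widehat X)\,d\widehat\mu,
\]
where $\widehat\mu$ is any $\widehat X$-invariant lift to $\widehat E$ of the measure $\int\mu_t\times\nu_t\,dt$. We check that the lift does not matter. The part of $\mu_0\times\nu_0$ on the diagonal is carried by the common atoms of $\mu_0$ and $\nu_0$, which are countably many periodic points. Over each of the corresponding closed orbits lies a torus in $\partial\widehat E$. On this torus $\vartheta$ is closed, and all invariant measures of a given mass have the same asymptotic cycle. So $\Lambda$ is well defined. It is continuous, because lifts exist and a weak limit of lifts is a lift of the limit.

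{\em Step 2.\/} Locally over the base, use the flow to write $M=J\times S$ and $E=J\times S\times S$, where $J$ is an interval. The formula $\Theta_\mu=\int_S\Theta|_{J\times\{x\}\times S}\,d\mu_t(x)$ defines a closed two-form on $M$, which depends continuously on $\mu$ in the $C^\infty$ topology.

For $\gamma\not\subset L$, let $\vartheta_\gamma$ be the sum of the restrictions of $\vartheta$ to $J\times\{x\}\times S$, over the points $x$ of $\gamma$ in the fiber. This is a smooth one-form on $Y_{L\cup\gamma}$, with integral $1$ on the meridian $m_\gamma\subset T_\gamma$, and $d\vartheta_\gamma=(\deg\gamma)\Theta_{\bar\gamma}$. Thus $d\vartheta_\gamma$ is, up to sign, Poincar\'e dual to $\gamma$. Since $L$ spans $W$, the class of $\gamma$ vanishes in $H_1(Y_L,\partial Y_L)$. Hence $\Theta_{\bar\gamma}$ is exact on $Y_L$.

Let $K$ be a continuous linear right inverse of $d$ on exact two-forms on $Y_L$, given by Hodge theory. Take $y_\gamma=\vartheta_\gamma-(\deg\gamma)K\Theta_{\bar\gamma}$. For all $\beta\in\Per$, including $\beta=\gamma$, we then have
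\[
\frac{y_\gamma(\beta)}{\deg\gamma\,\deg\beta}=G(\bar\gamma,\bar\beta),\qquad G(\mu,\nu)=\Lambda(\mu,\nu)-\int(K\Theta_\mu)(X)\,d\nu.
\]
The function $G$ is continuous on $\mathcal M'\times\mathcal M$, where $\mathcal M'$ is the compact set of $\mu$ for which $\Theta_\mu$ is exact on $Y_L$. So the functions $G(\mu,\cdot)$ form a compact subset of $C(\mathcal M)$. Since $\deg/\A$ is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Let $L$ be full. Choose $\gamma_1,\ldots,\gamma_r$ whose functions are $\epsilon$-dense in the set of Lemma~\ref{lem:compact}, and let $P=L\cup\gamma_1\cup\cdots\cup\gamma_r$. Suppose that $\sigma$ is annihilated by $H^1(Y_P)$. Then $y_{\gamma_j}(\sigma)=0$ for all $j$, so $|y_\gamma(\sigma)|\le\epsilon\A(\gamma)\|\sigma\|$ for all $\gamma\not\subset L$. By Lemma~\ref{lem:duality}, $|\A(\sigma)|\le\epsilon\vol(Y,\lambda)\|\sigma\|$.

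By the Hahn--Banach theorem, there is a linear functional $e$ on the space of all combinations $\sigma$, of norm at most $\epsilon\vol(Y,\lambda)$, which agrees with $\A$ on the annihilator of $H^1(Y_P)$. Since $H^1(Y_P)$ is finite dimensional, $\A-e$ is given by a class $a\in H^1(Y_P)$. Then $|a(\gamma)-\A(\gamma)|\le\epsilon\vol(Y,\lambda)\A(\gamma)$ for all $\gamma$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We use the following form of the Poincar\'e--Birkhoff theorem, which goes back to Ker\'ekj\'art\'o; see \cite{guillou,franks}. Let $g$ be a homeomorphism of a closed annulus isotopic to the identity, with a lift $\tilde g$ which moves the two boundary lines in opposite directions. Then either $\tilde g$ has a fixed point, or some essential simple closed curve is disjoint from its image under $g$.

\begin{lemma}
\label{lem:intermediate}
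Let $P$ be full and $z\in H^1(Y_P)$. Suppose that $P$ has components $\gamma_\pm$ with $z(\gamma_-)<0<z(\gamma_+)$. Then for each $\epsilon>0$ there is $\gamma\in\Per$, not in $P$, with $|z(\gamma)|\le\epsilon\A(\gamma)$.
\end{lemma}

\begin{proof}
Let $S$ be a fiber of $\pi$ and $\phi:S\to S$ the return map. The form $d\lambda$ is an area form on $\op{int}(S)$, and $\phi^*\lambda-\lambda$ is exact on $S$. Represent $z$ by a closed form, and let $D(x)$ be its integral along the trajectory from $x$ to $\phi(x)$. It suffices to find interior periodic orbits of $\phi$ on which the average of $D$ is arbitrarily close to zero. For this we may replace $\phi$ by an iterate, and $D$ by the corresponding Birkhoff sum. We proceed in three steps.

{\em Step 1: Reduction to one piece.\/} The surface $S$ has at least two boundary components. By the Nielsen--Thurston classification \cite{flp}, after passing to an iterate, $\phi$ is isotopic rel $\partial S$ to a homeomorphism $\psi$ of the following form. The surface is cut along invariant circles into invariant essential annuli, which include collars of $\partial S$, and invariant pieces of negative Euler characteristic, each adjacent only to annuli. On each of the latter pieces, $\psi$ is either the identity or pseudo-Anosov with all boundary singularities fixed. If $S$ is an annulus, we take $\psi=\phi$ and do not cut.

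Let $h$ be a primitive of $z$ on the universal cover of $S$, so that $h\circ T=h+z(T)$ for each deck transformation $T$. For any lift $\tilde\phi$ we have $D=h\circ\tilde\phi-h+D_0$ with $D_0$ constant. Let $\tilde\psi$ be the lift related to $\tilde\phi$ by the isotopy, and put $D_\psi=h\circ\tilde\psi-h+D_0$. This descends to $S$, is independent of the choice of $\tilde\phi$, and equals $D$ on $\partial S$. Note that
\begin{equation}
\label{eqn:average}
\tilde\phi^n(\tilde x)=T\tilde x\quad\Longrightarrow\quad\mbox{the average of $D$ on the orbit of $x$ is }D_0+z(T)/n,
\end{equation}
and the same holds for $\psi$ and $D_\psi$.

If $c$ is a cutting circle or a component of $\partial S$, the Birkhoff averages of $D_\psi$ on $c$ converge to a constant $\rho(c)$. By hypothesis $\rho$ takes both signs on $\partial S$. Since $S$ is connected, it is enough to prove the following claim.

\smallskip
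{\em If $c$ and $c'$ lie in the boundary of the same piece or annulus and $\rho(c)<\rho(c')$, then the averages of $D$ on interior periodic orbits of $\phi$ are dense in $[\rho(c),\rho(c')]$.}
\smallskip

On a piece where $\psi$ is the identity, $D_\psi$ is constant and there is nothing to prove.

{\em Step 2: Pseudo-Anosov pieces.\/} Collapse the boundary circles of the piece to marked points. Choose a Markov partition with the marked points on the boundaries of the rectangles \cite{flp}. Its transition graph is strongly connected. On the interior of each rectangle $Q_i$, the form $z$ has a bounded primitive $h_i$. For a transition from $Q_i$ to $Q_j$, the function $D_\psi-h_j\circ\psi+h_i$ is constant; call this constant the weight of the transition. Birkhoff sums of $D_\psi$ then differ from sums of weights by a bounded amount.

Orbits which stay near $c$ for a long time give arbitrarily long paths in the graph with average weight close to $\rho(c)$, and likewise for $c'$. Joining these by paths of bounded length, we obtain closed paths whose average weights are dense in $[\rho(c),\rho(c')]$. Each closed path codes a periodic point of $\psi$, on whose orbit the average of $D_\psi$ is the average weight. After excluding finitely many values of the average, this point is neither marked nor singular.

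Such a point, of period $n$, is by itself an essential Nielsen class of $\psi^n$ on $S$; see \cite{jg}. So $\phi^n$ has a fixed point in the corresponding class, and by \eqref{eqn:average} it has the same average. After excluding the finitely many values of $\rho$ on $\partial S$, this fixed point is interior.

{\em Step 3: Annuli.\/} Let $T$ generate the fundamental group of the annulus. Choose $\tilde\psi$ to preserve the lift of the annulus which is stabilized by $T$. Let $r$ and $r'$ be the translation numbers of $\tilde\psi$ on the lifts of $c$ and $c'$, in units of $T$. Then $\rho(c)=D_0+z(T)r$ and $\rho(c')=D_0+z(T)r'$, so $r\neq r'$.

Compactify the cover of $S$ corresponding to $\langle T\rangle$ to a closed annulus $\widehat S$, by adding ideal points for a hyperbolic metric with geodesic boundary. (If $S$ is an annulus, then $\widehat S=S$.) The maps $\tilde\phi$ and $\tilde\psi$ induce homeomorphisms $\hat\phi$ and $\hat\psi$ of $\widehat S$ which agree on $\partial\widehat S$.

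The translation number on the component of $\partial\widehat S$ on the side of $c$ is $r$. This is clear if $c\subset\partial S$. Otherwise $r$ is an integer, and $T^{-r}\tilde\psi$ fixes an ideal point on that side, distinct from the fixed points of $T$. If the adjacent piece is fixed pointwise, any other limit point of its lift will do. If it is pseudo-Anosov, take the endpoint of a singular leaf emanating from the lift of $c$; see \cite{flp,cb}. The same applies to $c'$ and $r'$.

So for each rational $p/q$ strictly between $r$ and $r'$, with $q>0$, the lift $T^{-p}\tilde\phi^q$ of $\hat\phi^q$ moves the two boundary lines in opposite directions. Suppose that some essential simple closed curve $C$ were disjoint from $\hat\phi^q(C)$. We could take it to be smooth and interior. The annulus between the two curves would have positive $d\lambda$-area. But by Stokes' theorem this area is $\pm\int_C((\phi^q)^*\lambda-\lambda)=0$.

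Hence $T^{-p}\tilde\phi^q$ has a fixed point, necessarily interior. By \eqref{eqn:average} its average is $D_0+z(T)p/q$. These values are dense in $[\rho(c),\rho(c')]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $F$ lie strictly between the frequencies of two orbits $\gamma_-$ and $\gamma_+$, and let $\epsilon>0$ be small. Take $P$ and $a$ from Theorem~\ref{thm:topological}. Enlarge $P$ so that it is full and contains $L$, the orbits $\gamma_\pm$, and any given finite set of orbits. The class $z=y_\Sigma-Fa$ has opposite signs on $\gamma_-$ and $\gamma_+$. Lemma~\ref{lem:intermediate} gives an orbit $\gamma\not\subset P$ with
\[
|\gamma\cdot\Sigma-F\A(\gamma)|\le|z(\gamma)|+|F|\,|a(\gamma)-\A(\gamma)|\le(1+|F|)\epsilon\A(\gamma).
\]
Thus $F$ is a limit of frequencies of orbits outside the given finite set. Both assertions follow.
\end{proof}

\subsection{Invariant measures}

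We return to the situation of \S\ref{sec:smoothing}. The next lemma is a counterpart of Lemma~\ref{lem:contact} which allows a singular measure.

\begin{lemma}
\label{lem:fibered}
Suppose that $\pi:Z\to\R/\Z$ is a smooth bundle with connected fibers and that $d\pi(X)=1$. Let $w\ge w_0$ be a finite invariant measure with $w(\mathcal T)=0$, whose asymptotic cycle is a real multiple of an integral class. Let $\kappa$ be adapted. If $\kappa(\gamma)\le F\deg\gamma$ for all closed orbits of $X$, then $\int\kappa(X)\,dw\le Fw(Z)$.
\end{lemma}

\begin{proof}
Adding a multiple of $d\pi$ to $\kappa$, we may assume that $\kappa(X)\ge1$. Write $A=w(Z)$ and $\mathcal I=\int\kappa(X)\,dw$. Fix a small $\epsilon>0$. Choose a continuous function $f$, supported off $\mathcal T$, with $0\le f<\kappa(X)$ and $\int f\,dw>\mathcal I-\epsilon$.

{\em Step 1.\/} Take $\tau_0>0$ so small that $\tau_0d\kappa$ is at most half of $\imath_Xw_0$ in absolute value. For $\tau\in[0,\tau_0]$ put $\Omega_\tau=(\imath_Xw+\tau\,d\kappa)^\delta$. By (S1), for small $\delta$ this form is positive on the fibers, and the generator $X_\tau$ of its kernel with $d\pi(X_\tau)=1$ converges uniformly to $X$. The class $[\Omega_\tau]$ is independent of $\tau$ and $\delta$, is a multiple of an integral class, and gives the fibers area $A$.

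Let $V_\tau$ be the vertical vector field for which $\imath_{V_\tau}\Omega_\tau+\kappa^\delta$ vanishes on the fibers. This one-form then equals $\kappa^\delta(X_\tau)\,d\pi$. So the isotopy $\Psi_\tau$ generated by $V_\tau$ satisfies
\[
\Psi_\tau^*\Omega_\tau=\Omega_0+dH_\tau\wedge d\pi,\qquad H_\tau=\int_0^\tau\kappa^\delta(X_\sigma)\circ\Psi_\sigma\,d\sigma.
\]
Thus $\Psi_\tau$ sends each $H_\tau$-orbit $\gamma$ for $\Omega_0$ to a closed orbit of $X_\tau$, and $\int_\gamma\dot H_\tau\,d\pi=\kappa^\delta(\Psi_\tau\gamma)$.

Near the support of $f$, the density of $w_0$ is bounded below. Hence $V_\tau$ is bounded there, independently of $\delta$ and $\tau$. So we can decrease $\tau_0$, independently of $\delta$, so that each $\Psi_\tau$ moves the points of this support as little as we like. By (S2) we then have $H_{\tau_0}>\tau_0f$ on the support of $f$ for small $\delta$. The same holds elsewhere, because $H_{\tau_0}>0$.

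{\em Step 2.\/} Fix a large integer $n$ and fine triangulations of the fibers over $0,1/n,\ldots,(n-1)/n$. Flowing each open triangle along $X_0$ for time $1/n$ gives disjoint flow boxes $Q$ which fill $Z$ up to measure zero. Their number does not depend on $\delta$, and their diameters are uniformly small.

With the form $ds\wedge d\pi+\Omega_0$, the set $(0,\tau_0\inf_Qf)\times Q$ is the symplectic product of a rectangle and an open triangle. So it is empty or an open polydisk. These sets lie below the graph of $H_{\tau_0}$. Since $\Omega_0\wedge d\pi\to w$ weakly and $f$ is uniformly continuous, we can arrange that their total volume exceeds $\tau_0(\mathcal I-2\epsilon)$ for all small $\delta$.

Pass to a sequence $\delta\to0$ along which the areas of all the triangles and rectangles converge. The limiting open polydisks contain a finite disjoint union $\mathcal B$ of closed balls with $\vol(\mathcal B)>\tau_0(\mathcal I-3\epsilon)$. This one set $\mathcal B$ embeds below the graph of $H_{\tau_0}$ for all small $\delta$ in the sequence.

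{\em Step 3.\/} Fix a degree $d$ from Proposition~\ref{prop:pfh}; the allowed degrees do not depend on $\delta$. For small $\delta$, all closed orbits of $X_\tau$ of degree at most $d$ satisfy $\kappa^\delta(\gamma)<(F+\epsilon)\deg\gamma$, since their limits are closed orbits of $X$. Lemma~\ref{lem:pfhvariation} gives
\[
(F+\epsilon)\,d\,\tau_0\ge c_k^{\op{ECH}}(\mathcal B)-\frac{kA}{d-g+1}
\]
for all $k$. This inequality no longer involves $\delta$. Take $k=\lfloor d^2\vol(\mathcal B)/A^2\rfloor$, divide by $d$, and let $d\to\infty$. By \eqref{eqn:balls},
\[
(F+\epsilon)\tau_0\ge\frac{\vol(\mathcal B)}{A}>\frac{\tau_0(\mathcal I-3\epsilon)}{A}.
\]
Cancel $\tau_0$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Enlarge $L$ so that it is full. By Theorem~\ref{thm:main}(b) it suffices to show the following, for $y=\pm y_\Sigma$: if $\eta=y-F\lambda$ satisfies $\eta(\gamma)\le0$ for all $\gamma\in\Per$, then $\eta(\mu)\le0$. The part of $\mu$ on $\partial Y_L$ satisfies this inequality and has asymptotic cycle in $W$. So we may assume that $\mu(\partial Y_L)=0$.

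Carry out the construction of \S\ref{sec:caps} with $X=R/d\pi(R)$. On each boundary torus $T$, choose $t$ so that $\pi$ is an integer multiple of $t$, and glue along a collar whose lines lie in the fibers. Collapse the $\theta$-circles, and take $k=-\eta_2/a_T$, where $a_T$ is the length of the attached interval. Then $\pi$ extends to a fibration of the capped manifold $Z$, and $\eta$ is smooth on the caps. On $Y_L$ put
\[
w_0=\epsilon\,d\pi(R)\,\mu_\lambda,\qquad w=w_0+d\pi(R)\,\mu.
\]
On the caps put $w=w_0$, with $w_0$ as in \S\ref{sec:caps}. These measures are $X$-invariant, and $\eta$ is adapted.

The asymptotic cycle of $w$ is $[\mu]+\epsilon[\mu_\lambda]+\sum_Ta_Te_T$, where $e_T\in H_1(Z)$ is the class of the core of the cap. The quotient of $H_1(Z)$ by the span of the $e_T$ is $H_1(Y)/W$. In this quotient $[\mu_\lambda]$ vanishes, and $[\mu]$ is a multiple of an integral class. Hence
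\[
[\mu]+\epsilon[\mu_\lambda]=sq+\sum_Tb_Te_T
\]
for an integral class $q$ and real numbers $s>0$ and $b_T$. Choose each $a_T\in(0,\epsilon)$ so that $(a_T+b_T)/s$ is rational. Then $w$ satisfies the hypotheses of Lemma~\ref{lem:fibered}.

By assumption and \eqref{eqn:cap}, all closed orbits of $X$ satisfy $\eta(\gamma)\le O(\epsilon)\deg\gamma$. Lemma~\ref{lem:fibered} now gives
\[
\eta(\mu)+O(\epsilon)=\int\eta(X)\,dw\le O(\epsilon).
\]
Letting $\epsilon\to0$ proves the first assertion.

If $W$ has codimension at most one, then every invariant measure is rational. Conversely, the set of values $\mu\cdot\Sigma$ of invariant probability measures is compact and contains every frequency, so it contains $I(\Sigma)$.
\end{proof}

\end{document}
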